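\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\tilde x}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The value of capacity constrained verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal selects a group of agents to serve from an arbitrary family of feasible groups. This covers allocation problems as well as collective decisions. Each agent privately knows the value of serving him, transfers are ruled out, and the principal can check $k$ agents. We determine how much she loses relative to the first best. With a known i.i.d.\ prior and $k$ checks on average, the worst-case loss of the optimal Bayesian mechanism is exactly $\max_p\,[W(p)-pk]$, where $W$ is an explicit width of the feasible family. A dominant-strategy mechanism that uses no prior, and never checks more than a universal multiple of $k$ agents, loses at most five times this amount at every type profile. When checks are plentiful, the factor five can be lowered to $1+\varepsilon$. The mechanism ignores a random set of reports and optimizes given the rest. If liars can be sanctioned, a similar characterization holds for multidimensional private preferences.

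\medskip
\textit{Keywords}: Verification; Robust Mechanism Design; Collective Decisions

\textit{JEL classification}: D82, D71
\end{abstract}

\newpage

\section{Introduction}

We ask how many claims a principal has to check in order to make a good decision without using money. Every feasible decision benefits some group of agents. Each agent wants to be in that group and privately knows how valuable his inclusion would be. His claim can be verified, but the principal has the resources for only $k$ checks.

Consider an agency with a fixed staff of inspectors. It may have to hand out permits, decide whether to build a road, or choose a site for a clinic. In each case the right decision depends on the needs of those who would benefit, and all of them have a reason to exaggerate. Erlanson and Kleiner (2024) solve the first problem when types are drawn independently from a known distribution. Their optimal mechanism is tuned to that distribution and is not ex-post incentive compatible. They leave open how many checks the principal should acquire, and what a limit on checks implies for collective decisions.

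We answer these questions, in a worst-case sense, for every family $X$ of feasible groups. The answer depends on $X$ through one function. Mark each agent independently with probability $p$, and look for the feasible group whose number of marks falls furthest below its mean. The expected shortfall is the \emph{width} $W(p)$. Let
\[
B(k):=\max_{0\le p\le 1}\,[W(p)-pk].
\]
Theorem~\ref{thm:bayes} concerns a principal in a favorable position: she knows the i.i.d.\ prior, needs only Bayesian incentives, and must respect her budget only on average. Her worst-case loss relative to the first best is exactly $B(k)$. Theorem~\ref{thm:main}, our main result, removes all three advantages. There is a dominant-strategy mechanism that uses no prior, never checks more than $Ck$ agents, and loses at most $5B(k)$ at every type profile. The constant $C$ depends neither on $X$ nor on the number of agents. If $B(k)\le k$, then $Ck/\varepsilon^2$ checks bring the loss down to $(1+\varepsilon)B(k)$.

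Up to constants, the same formula therefore governs every model between these two. This includes Bayesian mechanisms with a hard capacity, correlated types, and ex-post incentive constraints. If a unit of capacity costs $\gamma\le 1/2$, buying on the order of $W(\gamma)/\gamma$ checks is optimal up to a constant factor. The formula also separates the agency's three problems. When permits go to a fixed share of $n$ applicants, halving the loss takes on the order of $n$ checks. For the road and for the clinic, the loss is $O(n/k)$, however many sites there are.

The mechanism, which we call a \emph{dropout rule}, marks each agent with probability $p$ and ignores the marked reports. It scales up the other reports and picks the best feasible group. An agent's chance of being served when he is marked does not depend on what he says, and it acts as his guarantee. The principal checks him just often enough that a lie yields this guarantee and no more. The expected number of checks is then at most $W(p)/p$, and the loss from the ignored reports is of order $W(p)$.

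The main difficulty is to turn a bound on the expected number of checks into a bound that always holds. A check deters an agent only when he is about to be served. An outcome that is chosen rarely but benefits many agents can therefore require more checks than are available. We resolve this by occasionally giving the marks a large weight of their own. A concentration inequality and a change of measure show that this creates enough spare capacity for every set of agents at once.

\subsection{Related Literature}

Ben-Porath, Dekel, and Lipman (2014) introduced allocation with costly verification and no transfers. Their analysis was extended to collective decisions by Erlanson and Kleiner (2020), and to a general class of problems with independent types by Ben-Porath, Dekel, and Lipman (2019). The upper bound in Theorem~\ref{thm:bayes} uses the threshold mechanisms of these papers. Hu and Li (2026) treat objects of different qualities. A hard limit on checks is studied by Erlanson and Kleiner (2024) and, with sequential arrivals, by Taori (2026), in both cases for identical objects. All of this work optimizes for a given prior. Bayrak, Ko\c{c}yi\u{g}it, Kuhn, and P{\i}nar (2025) allow for ambiguity about the prior when there is one object and checks are costly.

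The closest prior-free result is due to Fotakis, Tzamos, and Zampetakis (2015). With $M$ outcomes and unrestricted valuations, they obtain an additive loss of $\varepsilon n$ from $(\ln M)/\varepsilon$ checks in expectation, and a $(1-\varepsilon)$-approximation from $O((\ln M)/\varepsilon^2)$ checks in the worst case. They also show that a constant approximation on the unrestricted domain needs $\Omega(\log M)$ checks. Their bounds depend on a problem through its number of outcomes, whereas our upper and lower bounds match for each feasible family. Their penalty for lying is milder than ours, so the two models are not nested.

Several of our tools come from elsewhere. Optimizing a randomly perturbed objective is standard in online learning (Kalai and Vempala, 2005). Van Erven, Kot{\l}owski, and Warmuth (2014) use dropout as the perturbation. Abernethy, Lee, Sinha, and Tewari (2014) bound both the bias and the stability of Gaussian perturbations by a width, and Lemma~\ref{lem:dropout} is a discrete version of that idea, based on the identity behind the Margulis--Russo formula. Babaioff, Kleinberg, and Slivkins (2015) use rare downward changes of bids to compute truthful payments. Our feasibility condition for checks is a finite analogue of Lemma~3 in Erlanson and Kleiner (2024), which builds on Border (1991) and Che, Kim, and Mierendorff (2013). What is new here is the formula $B(k)$, the matching dominant-strategy mechanism, and the argument that it fits within a hard capacity.

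\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the results and applies them. Section~\ref{sec:why} explains the main argument, and Section~\ref{sec:conclusion} lists open questions. Complete proofs are in the appendix.

\section{Model and preliminaries}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of agents and a family $X$ of at least two subsets of $N$, called \emph{outcomes}. We identify sets with their indicator vectors. The principal chooses an outcome $x\in X$ at a known cost $c(x)\in\R$ and may then serve any group $z\subseteq x$. Agent $i$ privately knows his type $t_i\in[0,1]$ and maximizes his probability of being served. The principal's payoff is $t\cdot z-c(x)$, so the first-best payoff is
\[
h(t):=\max_{x\in X}\,[t\cdot x-c(x)].
\]
For the allocation of $m$ identical objects, $X$ consists of all sets of size $m$. For a public project, $X=\{\emptyset,N\}$. In an election, each outcome is the set of supporters of a candidate. Ties between outcomes are always broken by one fixed ordering of $X$.

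A check reveals an agent's type. A \emph{mechanism} assigns to each profile of reports a lottery over triples $(x,z,S)$ with $S\subseteq z\subseteq x\in X$. The agents in $S$ are checked, and each agent in $z$ is served unless he is found to have lied. At the report profile $t$, let
\[
y_i(t):=\Pr(i\in z),\qquad a_i(t):=\Pr(i\in S),\qquad r(t):=h(t)-\E[t\cdot z-c(x)].
\]
We call $r(t)$ the \emph{loss} at $t$.

\begin{definition}
A mechanism is \emph{dominant-strategy incentive compatible} (DSIC) if, for all $i$, $t$, and $t_i'$,
\begin{equation}\label{eq:ic}
y_i(t_i,t_{-i})\ge y_i(t_i',t_{-i})-a_i(t_i',t_{-i}).
\end{equation}
When types are i.i.d.\ with distribution $F$, it is \emph{Bayesian incentive compatible} (BIC) if \eqref{eq:ic} holds in expectation over $t_{-i}$.
\end{definition}

\paragraph{Two versions of the principal's problem}
For an integer $k\ge0$, define
\begin{align*}
R^{B}(k)&:=\sup_{c,\,F}\ \inf\big\{\E_F\, r(t):\ \text{the mechanism is BIC and } \E_F|S|\le k\big\},\\
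R^{D}(k)&:=\sup_{c}\ \inf\big\{\sup\nolimits_t r(t):\ \text{the mechanism is DSIC and always } |S|\le k\big\}.
\end{align*}
Clearly $R^B(k)\le R^D(k)$. The loss in the model of Erlanson and Kleiner (2024), with Bayesian incentives and a hard capacity, lies between the two once we take the worst case over $c$ and $F$. An upper bound on $R^D$ applies to every prior, including correlated ones.

Because of the supremum over $c$, both quantities describe the family $X$ alone. Our lower bound uses only costs proportional to $|x|$. If all outcomes have the same size, it therefore holds with $c=0$.

\section{The value of $k$ checks}\label{sec:results}

We first compute $R^B$ and then show that dropout rules come within constant factors of it.

\subsection{Finding the Bayesian loss}

Given $p\in[0,1]$, let $\delta_1,\dots,\delta_n$ be independent Bernoulli variables with mean $p$. Agent $i$ is \emph{marked} if $\delta_i=1$. Put $\xi_i:=p-\delta_i$, so that $\E\xi_i=0$.

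\begin{definition}
The \emph{width} of $X$ is
\[
W(p):=\E\max_{x\in X}\ \xi\cdot x,
\]
and $B(k):=\max_{0\le p\le1}[W(p)-pk]$.
\end{definition}

To see why the width matters, suppose that marked agents have type $0$, the others have type $1$, and $c(x)=(1-p)|x|$. Every outcome then has expected payoff zero, while a fully informed principal earns $W(p)$. The principal profits only by serving high types more often than low types, and this difference must be backed by checks. Each check turns out to be worth at most $p$, so she loses at least $W(p)-pk$. No other i.i.d.\ prior and no other cost function is worse.

\begin{theorem}\label{thm:bayes}
For every $X$ and every $k\ge0$, we have $R^B(k)=B(k)$.
\end{theorem}

The lower bound uses only that a low type can imitate a high type until he is checked. It thus applies to every equilibrium of every game, including games with several rounds of messages and adaptive checks.

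\subsection{How to attain the bound in dominant strategies}

\begin{definition}\label{def:dropout}
Fix $p\in(0,1/2]$ and $\eta\in[0,1]$. The \emph{dropout rule} draws the marks $\delta$ and an independent scale $s$ with
\[
\Pr(s=2^j)=\eta\,3^{-j}\quad(j=1,2,\dots),\qquad \Pr(s=0)=1-\eta/2 .
\]
Given reports $t$, it assigns the scores
\[
u_i:=\frac{1-\delta_i}{1-p}\,t_i+s\,\xi_i ,
\]
chooses the outcome $\x$ that maximizes $u\cdot x-c(x)$, and sets $z=\x$. Agent $i$'s \emph{guarantee} is $\varphi_i(t_{-i}):=\Pr(i\in\x\mid\delta_i=1)$. He is to be checked with probability
\begin{equation}\label{eq:audit}
a_i(t):=\Pr(i\in\x)-\varphi_i(t_{-i}).
\end{equation}
\end{definition}

The guarantee does not depend on $t_i$, because a marked agent's score does not. Equation~\eqref{eq:audit} specifies only marginal probabilities. The next result shows that they can be realized within a hard capacity.

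\begin{proposition}\label{prop:dropout}
There is a universal constant $C_0$ with the following property. Let $p\in(0,1/2]$, let $\eta\in(0,1]$, and let $K\ge C_0W(p)/(\eta p)$ be an integer. For every cost function, the dropout rule is induced by a DSIC mechanism that never checks more than $K$ agents. Its loss at every profile is at most
\[
\Big(\frac1{1-p}+2\eta\Big)W(p).
\]
\end{proposition}

Choosing $p$ to fit the capacity leads to our main result.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $X$, every $k\ge0$, every $\varepsilon\in(0,1]$, and every integer $K\ge Ck/\varepsilon^2$:
\begin{enumerate}
\item[(i)] $R^D(K)\le(4+\varepsilon)\,R^B(k)$;
\item[(ii)] if $R^B(k)\le k$, then $R^D(K)\le(1+\varepsilon)\,R^B(k)$.
\end{enumerate}
In particular, $B(K)\le R^D(K)\le 5B(\lfloor K/C\rfloor)$ for all $K$.
\end{theorem}

\begin{remark}\label{rem:slack}
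Neither the extra checks nor the extra loss can be dispensed with. Allocate $n-1$ objects among $n$ agents, and let $n\to\infty$ with $k/n\to\kappa\in(0,1)$. Appendix~\ref{app:examples} shows that
\[
R^B(k)\to1-\kappa+\kappa\ln\kappa,\qquad \liminf R^D(k)\ge1-\kappa .
\]
Taking $\kappa$ close to $1$ shows that $R^D(k)/R^B(k)$ is unbounded. Taking $\kappa$ close to $0$ shows that no constant $C$ gives $R^D(Ck)\le R^B(k)$.
\end{remark}

\begin{remark}\label{rem:exclusion}
In some collective decisions, an agent cannot be excluded from the chosen outcome. The mechanisms behind Proposition~\ref{prop:dropout} and Theorem~\ref{thm:main}(ii) exclude only detected liars. The principal can instead respond to a lie by switching to an outcome that does not contain the liar. Such an outcome exists, since an agent who belongs to every outcome is never checked. Truth-telling is then an ex-post equilibrium, with the same loss and the same capacity.
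\end{remark}

\subsection{Finding the optimal number of checks}

Suppose that the principal buys her capacity in advance, at a price $\gamma$ per check.

\begin{corollary}\label{cor:price}
For every $X$ and every $\gamma\in(0,1/2]$,
\[
W(\gamma)\le\min_k\,[R^B(k)+\gamma k]\le\min_k\,[R^D(k)+\gamma k]\le(C_0+12)\,W(\gamma).
\]
The upper bound is achieved by buying $\lceil C_0W(\gamma)/\gamma\rceil$ checks and using a dropout rule with $p=\gamma$.
\end{corollary}

Thus the share of reports to ignore equals the price of a check, whatever the decision problem. The following examples evaluate the formula. The calculations are in Appendix~\ref{app:examples}.

\begin{example}[Identical objects]\label{ex:objects}
Let $X$ consist of all sets of size $m$, with $m/n\to\alpha\in(0,1)$ and $k/n\to\kappa<\alpha$. Then $B(k)/n\to(1-\alpha)(\alpha-\kappa)$. The loss falls only linearly in the number of checks. For $c=0$, this limit is attained in dominant strategies without extra checks: give $m-k$ objects away at random, and give the other $k$, after a check, to the highest remaining reports.
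\end{example}

\begin{example}[Collective decisions]\label{ex:vote}
Let $X$ consist of two complementary sets, as for a public project or a contest between two camps. For $\sqrt n\le k\le n/16$,
\[
\frac{n}{128k}\le B(k)\le\frac{n}{16k}.
\]
Without checks the loss is of order $\sqrt n$. Hence checks remove all but a vanishing share of that loss exactly when $k/\sqrt n\to\infty$. In ex-post equilibrium, the rate $n/k$ remains attainable when voters cannot be excluded and each voter's camp is private, provided that $k$ exceeds a constant multiple of $\sqrt n$.
\end{example}

\begin{example}[Many alternatives]\label{ex:vc}
If $X$ has VC dimension $d$, then $W(p)=O(\sqrt{dnp})$ and $R^D(k)=O(dn/k)$. We always have $d\le\log_2|X|$, but $d$ can be much smaller. Suppose that agents live in the plane and a clinic serves everyone within a given distance of its site. Then $d\le3$, so $O(1/\varepsilon)$ checks keep the loss per person below $\varepsilon$, for any population and any number of sites.
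\end{example}

\subsection{Privately known preferences}

So far the principal has known which outcomes each agent likes. This assumption can be dropped if she has a bounded non-monetary sanction, such as suspending an agent's membership.

Let $O$ be a finite set of outcomes. Agent $i$'s type is a valuation $v_i$ in a nonempty domain $V_i\subseteq[0,1]^O$. We assume only that $v_i\in V_i$ implies $v_i/2\in V_i$. His payoff is $v_i(o)-\psi_i$, where the principal chooses the sanction $\psi_i\in[0,1]$ after seeing the reports and the results of her checks. Sanctions are pure waste, and the principal maximizes $\sum_i(v_i(o)-\psi_i)-c(o)$. Define $R^*(k)$ as we defined $R^D(k)$, and let
\[
W^*(p):=\sup_{v\in\prod_iV_i}\E\max_{o\in O}\sum_i\xi_iv_i(o),\qquad B^*(k):=\max_{0\le p\le1}[W^*(p)-pk].
\]
Here $2W^*(1/2)$ is the worst-case Rademacher complexity of the domain.

\begin{theorem}\label{thm:general}
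For every such domain and every $k\ge0$,
\[
R^*(k)\ge\tfrac12B^*(3k)\qquad\text{and}\qquad R^*(2k)\le8B^*(k).
\]
The lower bound holds even for BIC mechanisms with known independent two-point priors and $k$ checks on average.
\end{theorem}

The mechanism again ignores a random set of reports. It checks each agent with a probability equal to his expected Clarke (1971) payment. Capacity is easy to respect here, because a sanction deters whichever outcome is chosen.

\section{Why a dropout rule needs few checks}\label{sec:why}

Under a dropout rule, a liar is served only if he is selected and not checked. By \eqref{eq:audit}, this has probability $\varphi_i(t_{-i})$, whatever he reports. A truthful agent is served with probability $\varphi_i(t_{-i})+a_i(t)$. Incentive compatibility therefore follows once we know that the $a_i(t)$ are nonnegative and can be realized. The width bounds both their sum and the loss.

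\begin{lemma}\label{lem:dropout}
Under a dropout rule, for all $t$, all $i$, and all $J\subseteq N$,
\[
a_i(t)=\frac{\E[\xi_i\x_i]}{p}\ge0,\qquad \sum_{i\in J}a_i(t)\le\frac{W(p)}p,\qquad r(t)\le\Big(\frac1{1-p}+2\eta\Big)W(p).
\]
\end{lemma}

If capacity had to be respected only in expectation, this lemma with $\eta=0$ would suffice. A hard capacity imposes one constraint for each set of agents.

\begin{lemma}\label{lem:flow}
Let $\x$ be a random outcome, $K\ge0$ an integer, and $a_1,\dots,a_n\ge0$. There is a random set $S\subseteq\x$ with $|S|\le K$ and $\Pr(i\in S)=a_i$ for all $i$ if and only if
\begin{equation}\label{eq:border}
\sum_{i\in J}a_i\le\E\min\{K,|\x\cap J|\}\qquad\text{for all }J\subseteq N.
\end{equation}
\end{lemma}

These constraints are demanding when $J$ is rarely served. For a public project that is built with probability $q$, they require $\sum_ia_i\le Kq$, however small $q$ is. The probability of building must not fall too quickly as the project becomes less attractive. This is the purpose of the random scale $s$.

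\begin{lemma}\label{lem:capacity}
There is a universal constant $C_0$ such that, if $\eta>0$ and $K\ge C_0W(p)/(\eta p)$, the dropout rule satisfies \eqref{eq:border} at every report profile.
\end{lemma}

To prove the lemma, we view $p^{-1}\sum_{i\in\x\cap J}\xi_i$ as the realized demand for checks within $J$. By Lemma~\ref{lem:dropout}, its mean is the left side of \eqref{eq:border}. We show that the occasions on which demand exceeds $K$ are offset by occasions with spare capacity.

Consider the outcomes whose payoff is within $2^lW(p)$ of the first best, and suppose that the most members of $J$ any of them contains is $M>K$. By concentration, the excess demand from these outcomes is exponentially small in $pK^2/M$. Now consider the scale $s=2^l$. Making marks slightly rarer among those $M$ agents forces the rule to serve at least half of them, while demand stays low. This change of measure costs a factor that is exponential only in $W(p)^2/(pM)$. When $pK$ is a large multiple of $W(p)$, spare capacity therefore dominates. Finally, the rule seldom picks an outcome whose shortfall is large relative to its current scale, and this lets us sum over $l$.

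\section{Conclusion}\label{sec:conclusion}

The worst-case value of limited verification is determined by the width of the feasible family. The formula is exact for Bayesian mechanisms with an average budget. Giving up the prior, requiring dominant strategies, and imposing a hard capacity together cost only universal constants.

These are worst-case statements. They do not identify the optimal dominant-strategy mechanism for a given prior, and a particular cost function can make a problem much easier than the formula suggests. The constant $C_0$ in our proof is large, and its best value is unknown. The outcome of a dropout rule comes from a single first-best optimization, but we do not know how to draw the checked set efficiently in general. It also remains open how Theorem~\ref{thm:general} changes when exclusion is the only penalty, and what replaces the width when agents arrive over time.

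\newpage
\appendix
\section{Appendix}

\subsection{Properties of the width}

The function $W$ is continuous and nonnegative, and $W(0)=W(1)=0$. Let $\Delta\ge1$ be the largest size of the symmetric difference of two outcomes, and put $\sigma^2:=\Delta p(1-p)$.

\begin{lemma}\label{lem:width}
Let $p\in(0,1/2]$ and $b\in[0,\beta]^n$.
\begin{enumerate}
\item[(a)] $\E\max_x\sum_ib_i\xi_ix_i\le\beta W(p)$.
\item[(b)] If the $\delta_i'$ are independent Bernoulli variables with means $q_i\le p$, then
\[
\E\max_x\sum_ib_i(q_i-\delta_i')x_i\le2\beta W(p).
\]
\item[(c)] $W(p)\ge\frac14\min\{\sigma,\sigma^2\}\ge p/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is convex in $b$, so it suffices to consider $b=\beta\1_J$ with $J\subseteq N$. The coordinates of $\xi$ outside $J$ have mean zero and are independent of those in $J$. By Jensen's inequality,
\[
\max_x\sum_{i\in J}\xi_ix_i\le\E\big[\max_x\xi\cdot x\ \big|\ (\xi_i)_{i\in J}\big].
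\]
Now take expectations.

(b) Couple the variables, independently across agents, so that $\delta_i'\le\delta_i$. Considering the cases $\delta_i'=0$ and $\delta_i'=1$ shows that
\[
q_i-\delta_i'=\frac{1-q_i}{1-p}\,\E[\xi_i\mid\delta'].
\]
The fraction is at most $2$. Apply Jensen's inequality and then (a).

(c) Take outcomes $x,x'$ at distance $\Delta$ and let $T:=\xi\cdot(x-x')$. Then $W(p)\ge\E\max\{\xi\cdot x,\xi\cdot x'\}=\E|T|/2$. We have $\E T^2=\sigma^2$ and $\E T^4\le\sigma^2+3\sigma^4$. H\"older's inequality gives
\[
\E|T|\ge\frac{(\E T^2)^{3/2}}{(\E T^4)^{1/2}}\ge\frac{\sigma^2}{\sqrt{1+3\sigma^2}}\ge\frac{\min\{\sigma,\sigma^2\}}2 .
\]
The last claim follows from $\sigma^2\ge p/2$.
\end{proof}

We also use the following special case of Theorem 1.1(c) in Klein and Rio (2005). Let $\mathcal F\subseteq[-1,1]^n$ be finite, let $Z:=\max_{f\in\mathcal F}f\cdot\xi$, and suppose that $\operatorname{Var}(f\cdot\xi)\le\nu$ for all $f\in\mathcal F$. Then, for $\rho>0$,
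\begin{equation}\label{eq:kr}
\Pr(Z\ge\E Z+\rho)\le\exp\Big(-\frac{\rho^2}{2\nu+4\E Z+3\rho}\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:bayes}}

\emph{Step 1: Lower bound.}
Losses are nonnegative, so it suffices to consider $p\in(0,1)$. Let $t_i=1-\delta_i$ and $c(x)=(1-p)|x|$. Then $\E h(t)=W(p)$. Since $z\subseteq x$, the principal's payoff is at most $t\cdot z-(1-p)|z|=\xi\cdot z$.

Let $P_i(t_i)$ and $A_i(t_i)$ be the interim probabilities that $i$ is served and that he is checked. BIC requires $P_i(0)\ge P_i(1)-A_i(1)$. Therefore
\[
\E[\xi\cdot z]=p(1-p)\sum_i[P_i(1)-P_i(0)]\le p\sum_i(1-p)A_i(1)\le p\,\E|S|\le pk .
\]
The expected loss is at least $W(p)-pk$.

\medskip
\emph{Step 2: Upper bound.}
Fix $c$ and $F$, and let $\mu$ be the mean of $F$. For $\lambda\in[0,1-\mu]$, choose $\theta\in[0,1]$ with $\E(\theta-t_i)^+=\lambda$, taking $\theta=1$ if $\lambda=1-\mu$. Put $\hat t_i:=\max\{t_i,\theta\}-\lambda$. Serve the outcome $x(t)$ that maximizes $\hat t\cdot x-c(x)$, and check $i$ exactly when $i\in x(t)$ and $i\notin x(0,t_{-i})$. Since $x_i(t)$ is nondecreasing in $t_i$, we have $a_i(t)=x_i(t)-x_i(0,t_{-i})$, and the mechanism is DSIC.

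If $t_i\le\theta$, then $x_i(t)=x_i(0,t_{-i})$. Independence thus gives $\E[(\theta-t_i)^+x_i(t)]=\lambda\,\E x_i(0,t_{-i})$. Together with $t_i=\hat t_i+\lambda-(\theta-t_i)^+$, this yields $\E[t_ix_i-\lambda a_i]=\E[\hat t_ix_i]$. Hence
\[
\E r+\lambda\E|S|=\E h(t)-\E h(\hat t)\le\E\max_x\sum_i\big(\lambda-(\theta-t_i)^+\big)x_i\le W(\lambda).
\]
For the last inequality, draw marks independently given $t$, with probabilities $(\theta-t_i)^+$. Unconditionally they are i.i.d.\ with mean $\lambda$, so Jensen's inequality applies.

The mechanism for $\lambda=1-\mu$ checks nobody, and we use it also for $\lambda>1-\mu$. For every $\lambda\ge0$ we then have a BIC mechanism with
\[
\E r+\lambda(\E|S|-k)\le B(k).
\]
The set of pairs $(\E r,\E|S|)$ generated by BIC mechanisms is convex. If $k>0$, it contains a point with $\E|S|<k$, and Lagrangian duality gives $\inf\{\E r:\E|S|\le k\}\le B(k)$. If $k=0$, the mechanism that checks nobody has $\E r\le W(1-\mu)\le B(0)$. \qed

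\subsection{Incentives and loss under a dropout rule}

Fix $t$ and a first-best outcome $x^*$. Define
\[
d(x):=h(t)-[t\cdot x-c(x)]\ge0,\qquad b_i:=\frac{t_i}{1-p}+s\in[s,s+2].
\]
Then $u_i=t_i+b_i\xi_i$. Comparing the total scores of $\x$ and $x^*$ gives
\begin{equation}\label{eq:deficit}
d(\x)\le\max_x\sum_ib_i\xi_i(x_i-x_i^*).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dropout}]
Marking agent $i$ weakly lowers his score and leaves the other scores unchanged. It therefore cannot bring him into the chosen outcome, and so $a_i(t)\ge0$. Next,
\[
\E[\xi_i\x_i]=p\Pr(i\in\x)-p\Pr(i\in\x\mid\delta_i=1)=p\,a_i(t).
\]
Summing over $J$ and applying Lemma~\ref{lem:width}(a) with the weights $\1_J$ gives the second claim. The third follows from \eqref{eq:deficit}, from Lemma~\ref{lem:width}(a) applied conditionally on $s$, and from $\E s=2\eta$.
\end{proof}

\subsection{Feasibility of the checks}

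\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Necessity follows from $|S\cap J|\le\min\{K,|\x\cap J|\}$. For sufficiency, let $q(x):=\Pr(\x=x)$. Build a network with an arc of capacity $Kq(x)$ from the source to each outcome $x$, an arc of capacity $q(x)$ from $x$ to each $i\in x$, and an arc of capacity $a_i$ from each $i$ to the sink. The cheapest cut that leaves exactly the agents in $J$ on the side of the sink has capacity
\[
\sum_{i\notin J}a_i+\sum_xq(x)\min\{K,|x\cap J|\}.
\]
By \eqref{eq:border}, this is at least $\sum_ia_i$. So some flow saturates all arcs into the sink.

For $q(x)>0$, divide the flows leaving $x$ by $q(x)$. This gives a vector in $[0,1]^n$ that is supported on $x$ and sums to at most $K$. As $K$ is an integer, the vector is a mixture of subsets of $x$ of size at most $K$. Draw $S$ from this mixture when $\x=x$.\footnote{The joint law of $(\x,S)$ solves a finite linear system. Taking the lexicographically smallest solution makes it a measurable function of $(q,a)$.}
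\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capacity}]
Fix $t$ and $J$, and write $w:=W(p)>0$. We will choose $C_0\ge109$, so that $pK\ge109w$. Define
\[
M(x):=|x\cap J|,\qquad Y(x):=\frac1p\sum_{i\in x\cap J}\xi_i\le M(x).
\]
By Lemma~\ref{lem:dropout}, we must show that $\E Y(\x)\le\E\min\{K,M(\x)\}$, and we know that $\E Y(\x)\le w/p$.

\medskip
\emph{Step 1: Reductions.}
If $M(x)\ge w/p$ for all $x$, the right side is at least $w/p$ and we are done. If $M(x)\le K$ for all $x$, the claim follows from $Y\le M$. We may therefore assume that some outcome $x^-$ has $pM(x^-)<w$ and that some other outcome has $M>K$.

Then $p\Delta>108w$, so $\sigma^2>54w$. Lemma~\ref{lem:width}(c) now forces $\sigma\le4w$, and hence $108w<p\Delta\le2\sigma^2\le32w^2$. Since $M(x)\le M(x^-)+\Delta$, we obtain
\begin{equation}\label{eq:scales}
w\ge1,\qquad\sigma^2\le16w^2,\qquad pM(x)\le33w^2\ \text{ for all }x\in X.
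\end{equation}

Let $G$ be the event that $M(\x)\ge K/2$ and $Y(\x)\le K/4$. Because $Y\le M$,
\[
\min\{K,M(\x)\}-Y(\x)\ge\frac K4\1_G-(Y(\x)-K)^+ .
\]
It thus suffices to prove that
\begin{equation}\label{eq:goal}
\E(Y(\x)-K)^+\le\frac K4\Pr(G).
\end{equation}
For $l\ge1$, define
\[
X_l:=\{x\in X:d(x)\le2^lw\},\qquad Z_l:=p\max_{x\in X_l}Y(x),\qquad g_l:=\Pr(G\mid s=2^l).
\]
Steps 2 and 3 establish that
\begin{equation}\label{eq:local}
\big(\E[((Z_l-pK)^+)^2]\big)^{1/2}\le240\,w\,g_l .
\end{equation}
Fix $l$ and put $\nu:=p\max_{x\in X_l}M(x)$, so that $Z_l\le\nu$. If $\nu\le pK$, the left side of \eqref{eq:local} is zero. In Steps 2 and 3 we assume that $\nu>pK\ge109w$.

\medskip
\emph{Step 2: Excess demand is rare.}
Lemma~\ref{lem:width}(a) gives $\E Z_l\le w$, and $pY(x)$ has variance at most $\nu$ for each $x\in X_l$. By \eqref{eq:kr},
\[
\Pr(Z_l\ge w+\rho)\le\exp\big(-\rho^2/(6\nu)\big)
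\]
for $0<\rho\le\nu$. The bound also holds for $\rho>\nu$, where the probability is zero. Using $pK-w\ge108w$, we get
\[
\E[((Z_l-pK)^+)^2]\le\int_0^\infty2\rho\exp\Big(-\frac{(108w)^2+\rho^2}{6\nu}\Big)d\rho=6\nu\,e^{-1944w^2/\nu}.
\]
Since $\nu\le33w^2$, the left side of \eqref{eq:local} is at most $15w\,e^{-972w^2/\nu}$.

\medskip
\emph{Step 3: Spare capacity is less rare.}
Condition on $s=2^l$, so that $b_i\in[s,2s]$. Choose $x^\circ\in X_l$ with $pM(x^\circ)=\nu$. Let $H:=x^\circ\cap J$ and $\theta:=18w/\nu<1$. Let $Q$ be the law under which marks are independent, with probability $p(1-\theta)$ in $H$ and $p$ outside $H$. The variables $\xi_i':=\xi_i-p\theta\1_{i\in H}$ have mean zero under $Q$. Consider
\[
U_1:=\max_{x\in X}\sum_ib_i\xi_i'(x_i-x_i^\circ),\qquad U_2:=\max_{x\in X}\sum_{i\in J}\xi_i'(x_i-x_i^-).
\]
Both are nonnegative. By Lemma~\ref{lem:width}(b), $\E_QU_1\le4sw$ and $\E_QU_2\le2w$. Markov's inequality shows that the event $\mathcal E:=\{U_1\le8sw,\ U_2\le8w\}$ has $Q(\mathcal E)\ge1/4$.

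We claim that $\mathcal E\subseteq G$. Suppose that $\mathcal E$ occurs and that an outcome $x$ omits more than half of $H$. Its total score, net of cost, minus that of $x^\circ$ is
\[
d(x^\circ)-d(x)+\sum_ib_i\xi_i'(x_i-x_i^\circ)-p\theta\sum_{i\in H\setminus x}b_i\ <\ sw+8sw-\frac{s\theta\nu}2=0 .
\]
So $x$ is not chosen, and $M(\x)\ge|H|/2>K/2$. Moreover, since $\xi_i'\le p$,
\[
pY(\x)=\sum_{i\in\x\cap J}\xi_i'+p\theta|\x\cap H|\le U_2+pM(x^-)+\theta\nu\le27w\le\frac{pK}4 .
\]
This proves the claim.

Under the original law of the marks, the likelihood ratio of $Q$ has second moment
\[
\Big(1+\frac{p\theta^2}{1-p}\Big)^{|H|}\le e^{2\theta^2\nu}=e^{648w^2/\nu}.
\]
By the Cauchy--Schwarz inequality, $Q(\mathcal E)^2\le\Pr(\mathcal E)\,e^{648w^2/\nu}$. Hence $g_l\ge\frac1{16}e^{-648w^2/\nu}$. Together with Step 2, this proves \eqref{eq:local}.

\medskip
\emph{Step 4: Summing over scales.}
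Put $s_0:=0$ and $s_j:=2^j$ for $j\ge1$, and condition on $s=s_j$. Then $b_i\le2^{j+1}$. By \eqref{eq:deficit}, $d(\x)\le2^{j+1}V$, where
\[
V:=\max_x\sum_i2^{-j-1}b_i\xi_i(x_i-x_i^*)\ge0 .
\]
We have $\E V\le w$, and each sum in the maximum has variance at most $\sigma^2$. By \eqref{eq:kr} and \eqref{eq:scales},
\[
\Pr\big(V\ge(1+\rho)w\big)\le\exp\Big(-\frac{\rho^2}{36+3\rho}\Big).
\]
Thus $\E V^4\le C_1^2w^4$ for a universal constant $C_1\ge1$.

Let $\Lambda$ be the least integer $l\ge j+1$ with $\x\in X_l$. For $l\ge j+2$, the event $\Lambda=l$ implies $V>2^{l-j-2}w$. Markov's inequality gives
\[
\Pr(\Lambda=l\mid s=s_j)^{1/2}\le16\,C_1\,4^{j-l},
\]
and this bound is trivial for $l=j+1$. When $\Lambda=l$, we have $pY(\x)\le Z_l$, and the law of $Z_l$ does not depend on $s$. The Cauchy--Schwarz inequality and \eqref{eq:local} now yield
\[
p\,\E\big[(Y(\x)-K)^+\mid s=s_j\big]\le3840\,C_1w\sum_{l>j}4^{j-l}g_l .
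\]
Finally, we have
\[
\Pr(s=s_j)\le3^{-j},\qquad\sum_{j=0}^{l-1}3^{-j}4^{j-l}\le3\cdot3^{-l},\qquad\Pr(G)\ge\eta\sum_{l\ge1}3^{-l}g_l .
\]
Averaging over $j$ therefore gives
\[
\E(Y(\x)-K)^+\le11520\,C_1\frac{w}{\eta p}\Pr(G).
\]
So \eqref{eq:goal} holds with $C_0:=46080\,C_1$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:dropout}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:price}}

\begin{proof}[Proof of Proposition~\ref{prop:dropout}]
By Lemmas~\ref{lem:dropout}--\ref{lem:capacity}, the probabilities \eqref{eq:audit} are realized at every profile by a random set $S\subseteq\x$ with $|S|\le K$. The resulting mechanism satisfies
\[
y_i(t_i',t_{-i})-a_i(t_i',t_{-i})=\varphi_i(t_{-i})\le y_i(t),
\]
so it is DSIC. The bound on the loss is in Lemma~\ref{lem:dropout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L:=1+8/\varepsilon$, $\eta:=\varepsilon/8$, and $C:=72C_0$. Then $K\ge C_0Lk/\eta$. Whenever $W(p)\ge Lkp$, the inequality $B(k)\ge W(p)-pk$ gives
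\begin{equation}\label{eq:legendre}
W(p)\le(1+\varepsilon/8)B(k)\qquad\text{and}\qquad B(k)\ge8kp/\varepsilon .
\end{equation}

\emph{Case 1: $W(1/2)\ge Lk/2$.}
Choose $\x$ by the dropout rule with $p=1/2$ and $s=0$, and check nobody. Serve each $i\in\x$ with probability $\varphi_i(t_{-i})/\Pr(i\in\x)$. Agent $i$ is then served with probability $\varphi_i(t_{-i})$, so the mechanism is DSIC. Withholding service adds at most $\sum_ia_i(t)$ to the loss, where $a_i$ is given by \eqref{eq:audit}. By Lemma~\ref{lem:dropout} and \eqref{eq:legendre}, the total loss is at most $4W(1/2)\le(4+\varepsilon)B(k)$. This proves (i). In this case \eqref{eq:legendre} also gives $B(k)>0$ and $B(k)\ge4k$, so the hypothesis of (ii) fails.

\emph{Case 2: $W(1/2)<Lk/2$.}
Here $k\ge1$. If $W(p)\le Lkp$ for all $p\in(0,1/2]$, then Proposition~\ref{prop:dropout} applies to every such $p$, and letting $p\to0$ gives $R^D(K)=0$. Otherwise, continuity provides $p\in(0,1/2)$ with $W(p)=Lkp$. Proposition~\ref{prop:dropout} and \eqref{eq:legendre} give
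\[
R^D(K)\le\Big(\frac1{1-p}+\frac\varepsilon4\Big)\Big(1+\frac\varepsilon8\Big)B(k)\le3B(k).
\]
If $B(k)\le k$, then \eqref{eq:legendre} gives $p\le\varepsilon/8$. The factor in front of $B(k)$ is then at most $(1+\varepsilon/2)(1+\varepsilon/8)\le1+\varepsilon$.

Since $R^B=B$ by Theorem~\ref{thm:bayes}, this proves (i) and (ii). The last claim follows by taking $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
The first inequality follows from $R^B(k)\ge W(\gamma)-\gamma k$. For the last, apply Proposition~\ref{prop:dropout} with $p=\gamma$ and $\eta=1$. The loss is at most $4W(\gamma)$. The capacity costs at most $C_0W(\gamma)+\gamma$, and $\gamma\le8W(\gamma)$ by Lemma~\ref{lem:width}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\emph{Step 1: Lower bound.}
Fix a profile $v$ and $p\in(0,1)$. Give agent $i$ the high type $v_i$ if $\delta_i=0$ and the low type $v_i/2$ if $\delta_i=1$. Let $c(o)=(1-p/2)\sum_iv_i(o)$. The principal's payoff is then
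\[
\frac12\sum_i\xi_iv_i(o)-\sum_i\psi_i .
\]
Let $U_i^H$ and $U_i^L$ be the interim expectations of $v_i(o)$ for the two types. Let $\Psi_i$ be the high type's expected sanction and $A_i$ his probability of being checked.

A low type who imitates the high type is treated identically unless he is checked, and his payoff always lies in $[-1,1/2]$. BIC therefore requires $U_i^L/2\ge U_i^H/2-\Psi_i-3A_i/2$. The principal's expected payoff is thus at most
\[
\sum_i\Big[\frac{p(1-p)}2(U_i^H-U_i^L)-(1-p)\Psi_i\Big]\le\frac{3p}2\sum_i(1-p)A_i\le\frac{3pk}2 .
\]
The expected first-best payoff is $\frac12\E\max_o\sum_i\xi_iv_i(o)$. Subtracting, and taking the supremum over $v$ and $p$, gives $R^*(k)\ge B^*(3k)/2$.

\medskip
\emph{Step 2: The mechanism.}
Fix $p\in(0,1/2]$. Given reports $v$, let $\tilde o$ maximize
\[
\sum_j(1-\delta_j)v_j(o)-(1-p)c(o).
\]
Divided by $1-p$, this objective is welfare plus $\sum_j\xi_jv_j(o)/(1-p)$. As in \eqref{eq:deficit}, the expected loss from choosing $\tilde o$ is at most $W^*(p)/(1-p)$.

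Let $\Phi_i$ be the same objective without agent $i$'s term, and let $o^{-i}$ maximize it. Thus $\tilde o=o^{-i}$ when $i$ is marked. The Clarke payment $\pi_i:=\Phi_i(o^{-i})-\Phi_i(\tilde o)$ satisfies
\[
0\le\pi_i\le v_i(\tilde o)-v_i(o^{-i})\le1 .
\]
For each realization of the marks, a truthful report maximizes agent $i$'s true value of $\tilde o$ minus $\pi_i$. Put $a_i(v):=\E\pi_i$. Since $\E[v_i(\tilde o)-v_i(o^{-i})]=\E[\xi_iv_i(\tilde o)]/p$, we have $\sum_ia_i(v)\le W^*(p)/p$.

There are two ways to use these numbers. If $W^*(p)\le2kp$, draw a set of at most $2k$ agents with marginal probabilities $a_i(v)$, check them, and impose the sanction $1$ on detected liars. A liar then bears his Clarke payment in expectation, and a truthful agent bears nothing. This mechanism is DSIC and loses at most $2W^*(p)$. Alternatively, take $p=1/2$, check nobody, and always impose the sanction $a_i(v)$. This mechanism is also DSIC and loses at most $4W^*(1/2)$.

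\medskip
\emph{Step 3: Choosing $p$.}
Coupling the marks shows that $|W^*(p)-W^*(p')|\le2n|p-p'|$. If $W^*(1/2)\ge k$, then $B^*(k)\ge W^*(1/2)/2$, and the second mechanism loses at most $8B^*(k)$. Suppose instead that $W^*(1/2)<k$. If $W^*(p)\le2kp$ for all $p\in(0,1/2]$, the first mechanism with $p\to0$ gives $R^*(2k)=0$. Otherwise $W^*(p)=2kp$ for some $p\in(0,1/2)$. Then $B^*(k)\ge W^*(p)/2$, and the first mechanism loses at most $4B^*(k)$. \qed

\subsection{Calculations for the examples}\label{app:examples}

\paragraph{Example~\ref{ex:objects}.}
The best group contains as few marked agents as possible, so
\begin{equation}\label{eq:objects}
W(p)=pm-\E\Big(\sum_i\delta_i-(n-m)\Big)^+ .
\end{equation}
Hence $W(p)/n\to p\alpha-(p-1+\alpha)^+$ uniformly in $p$. After subtracting $p\kappa$, the limit is largest at $p=1-\alpha$, which gives the stated value. Under the mechanism in the example, all $k$ checked objects go to first-best winners, if ties are broken consistently. Each of the other $m-k$ objects goes to a different agent with probability $1-m/n$. The loss is thus at most $(m-k)(1-m/n)$.

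\paragraph{Remark~\ref{rem:slack}.}
For $m=n-1$, equation~\eqref{eq:objects} becomes $W(p)=1-p-(1-p)^n$. Substituting $p=\lambda/n$ gives
\[
B(k)\to\max_{\lambda\ge0}\,[1-e^{-\lambda}-\kappa\lambda]=1-\kappa+\kappa\ln\kappa .
\]
Now let $c=0$, and take a DSIC mechanism with capacity $k$ whose loss never exceeds $\rho$. If $i$ has type $0$ and all others have type $1$, then $y_i\le\rho$. At the profile where all types are $1$, condition~\eqref{eq:ic} thus gives $y_i\le\rho+a_i$. At that profile $n-1-\rho\le\sum_iy_i\le n\rho+k$, and so $\rho\ge(n-1-k)/(n+1)$.

\paragraph{Example~\ref{ex:vote}.}
Here $\Delta=n$ and, in the notation of the proof of Lemma~\ref{lem:width}(c), $W(p)=\E|T|/2\le\sqrt{np}/2$. This gives $B(k)\le n/(16k)$. For the lower bound, take $p=n/(128k^2)$. If $\sqrt n\le k\le n/16$, then $p\le1/2$ and $\sigma\ge n/(16k)\ge1$. Lemma~\ref{lem:width}(c) gives $W(p)-pk\ge n/(64k)-n/(128k)$.

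Suppose now that each voter privately knows both his camp and his intensity. Represent him by two agents, one in each camp, and give type $0$ to the agent in the camp he does not report. Apply the dropout rule to these $2n$ agents. If a check exposes a lie, choose the alternative that the liar dislikes. Misreporting only the intensity yields the guarantee, as before. Reporting the wrong camp does not help either, since a camp's chance of winning rises with its own types and falls with those of the other camp. For $k\ge\sqrt n$, the doubled problem has $B(k)\le n/(8k)\le k$, so Theorem~\ref{thm:main}(ii) applies.

\paragraph{Example~\ref{ex:vc}.}
Let $e_1,\dots,e_n$ be independent uniform signs. For a family of VC dimension $d$ and any $J\subseteq N$, the chaining bound for VC classes states that $\E\max_x\sum_{i\in J}e_ix_i\le C_2\sqrt{d|J|}$ with a universal $C_2$ (Vershynin, 2018, Section 8.3). By symmetrization and Jensen's inequality,
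\[
W(p)\le2\,\E\max_x\sum_ie_i\delta_ix_i\le2C_2\sqrt{dnp}.
\]
Hence $B(k)\le C_2^2dn/k$. Theorem~\ref{thm:main} and the trivial bound $R^D\le n$ give the claim.

\section*{References}
\begin{small}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abernethy, J., C. Lee, A. Sinha, and A. Tewari (2014). Online linear optimization via smoothing. \emph{Proceedings of the 27th Conference on Learning Theory}.

Babaioff, M., R. Kleinberg, and A. Slivkins (2015). Truthful mechanisms with implicit payment computation. \emph{Journal of the ACM} 62(2).

Bayrak, H. \.{I}., \c{C}. Ko\c{c}yi\u{g}it, D. Kuhn, and M. \c{C}. P{\i}nar (2025). Distributionally robust optimal allocation with costly verification. \emph{Operations Research}; arXiv:2211.15122.

Ben-Porath, E., E. Dekel, and B. L. Lipman (2014). Optimal allocation with costly verification. \emph{American Economic Review} 104, 3779--3813.

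Ben-Porath, E., E. Dekel, and B. L. Lipman (2019). Mechanisms with evidence: Commitment and robustness. \emph{Econometrica} 87, 529--566.

Border, K. C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1175--1187.

Che, Y.-K., J. Kim, and K. Mierendorff (2013). Generalized reduced-form auctions: A network-flow approach. \emph{Econometrica} 81, 2487--2520.

Clarke, E. H. (1971). Multipart pricing of public goods. \emph{Public Choice} 11, 17--33.

Erlanson, A., and A. Kleiner (2020). Costly verification in collective decisions. \emph{Theoretical Economics} 15, 923--954.

Erlanson, A., and A. Kleiner (2024). Optimal allocations with capacity constrained verification. arXiv:2409.02031.

Fotakis, D., C. Tzamos, and E. Zampetakis (2015). Who to trust for truthfully maximizing welfare? arXiv:1507.02301.

Hu, G., and Y. Li (2026). Vertical assignment with costly verification. arXiv:2612.01204.

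Kalai, A., and S. Vempala (2005). Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences} 71, 291--307.

Klein, T., and E. Rio (2005). Concentration around the mean for maxima of empirical processes. \emph{Annals of Probability} 33, 1060--1077.

Taori, V. (2026). Optimal sequential assignment with capacity constrained verification. arXiv:2608.10478.

van Erven, T., W. Kot{\l}owski, and M. K. Warmuth (2014). Follow the leader with dropout perturbations. \emph{Proceedings of the 27th Conference on Learning Theory}.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{small}

\end{document}
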